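\documentclass[11pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{topsep=3pt,itemsep=1pt,parsep=0pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cid}{\widetilde{\omega}}
\newcommand{\cideg}{\Delta_{\mathcal{K}}}
\newcommand{\cdeg}{\mathsf{cdeg}}
\newcommand{\aloc}{\alpha^{\mathsf{loc}}}
\newcommand{\tloc}{\theta^{\mathsf{loc}}}
\newcommand{\Star}{\mathscr{S}}
\newcommand{\Ms}{\mathscr{M}^{\mathsf{s}}}
\newcommand{\Mc}{\mathscr{M}^{\mathsf{c}}}
\newcommand{\As}{\mathscr{A}^{\mathsf{s}}}
\newcommand{\Ac}{\mathscr{A}^{\mathsf{c}}}
\newcommand{\Hs}{\mathscr{H}^{\mathsf{s}}}
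\newcommand{\Hc}{\mathscr{H}^{\mathsf{c}}}

\title{On a short proof of the characterisation of clique-sparse graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary graph class is \emph{clique-sparse} if, throughout the class, each vertex lies in boundedly many maximal cliques and each maximal clique is cut into boundedly many parts by the others.
Gollin, Hatzel, and Wiederrecht gave five further descriptions of these classes, one of them by forbidden induced subgraphs.

We prove their theorem with a single application of Ramsey's Theorem and no other external result.
We choose, for every two vertices, an arbitrary witness that they are not twins, and read off a forbidden subgraph from a monochromatic set.
Separately, we show that the optimal bound behind the theorem is doubly exponential.
\end{abstract}

\section{Introduction}\label{sec:intro}

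Many statements about induced subgraphs of graphs of bounded degree survive when every vertex is blown up into a clique, provided that vertex sets are then measured by the number of cliques needed to cover them.
Gollin, Hatzel, and Wiederrecht~\cite{GHW} used this to extend induced versions of Menger's Theorem and the Grid Theorem to \emph{clique-sparse} classes.
Their central theorem identifies these classes with the classes of such blow-ups, and determines their obstructions.
All notation is explained in Section~\ref{sec:prelim}.

\begin{theorem}[Gollin, Hatzel, Wiederrecht 2025 {\cite[Theorem~1.5]{GHW}}]\label{thm:main}
For a hereditary graph class~$\mathcal{G}$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
    \item $\mathcal{G}$ is clique-sparse, that is, $\cid$ and $\cideg$ are bounded on~$\mathcal{G}$.
    \item The graphs~$\widetilde{G}$ that arise from the graphs~$G\in\mathcal{G}$ by repeatedly identifying true twins have bounded maximum degree.
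    \item $\cid$ and $\aloc$ are bounded on~$\mathcal{G}$.
    \item $\cid$ and $\tloc$ are bounded on~$\mathcal{G}$.
    \item $\cdeg$ is bounded on~$\mathcal{G}$.
    \item Some star, some split matching, some clique matching, some clique anti-matching, and some clique half-graph do not occur as induced subgraphs in~$\mathcal{G}$.
\end{enumerate}
\end{theorem}

\paragraph{Our results.}
We give a short proof of Theorem~\ref{thm:main}.
It consists of one lemma (Section~\ref{sec:forbidden}), which leads directly from~(6) to~(2), and a cycle of implications that take a few lines each (Section~\ref{sec:cycle}).
The only result we quote is Ramsey's Theorem, and we apply it once.
The same lemma also gives the obstructions to bounded~$\cid$ found in~\cite[Theorem~7.5]{GHW}.

In Section~\ref{sec:bound}, which is not needed for Theorem~\ref{thm:main}, we show that the best degree bound in~(2), in terms of the order~$t$ of the graphs excluded in~(6), is~$2^{2^{\Theta(t)}}$.

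\subsection{Earlier proofs}

\paragraph{The route through matrices.}
The difficulty of Theorem~\ref{thm:main} lies in finding one of the graphs in~(6).
The proof in~\cite{GHW} passes from the twin classes of a maximal clique to the diversity of its neighbours, and from there to the rank of a matrix over~$\mathbb{F}_2$.
It then quotes a theorem of Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV}, which supplies a matching, an anti-matching, or a half-graph in this matrix, and applies Ramsey's Theorem to the side outside the clique.
The other conditions are linked by a tree-labelling argument and the bound of Moon and Moser on the number of maximal cliques.

The detour through rank is avoidable, as these three patterns appear in every binary matrix with enough distinct rows.
This fact has several proofs~\cite{DOOV,GMRT,BB,AL,Hons}, and Lozin~\cite{Lozin} proved a version for the neighbourhood diversity of graphs.
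The shortest route from large degree in~$\widetilde{G}$ to an obstruction that we can assemble from the literature uses the proof of Gravier, Maffray, Renault, and Trotignon~\cite{GMRT}, and has four stages:
\begin{enumerate}[label=\roman*)]
    \item find a large clique in a neighbourhood by Ramsey's Theorem,
    \item construct by induction a submatrix of one of two triangular shapes,
    \item in either case, make the other triangle constant by Ramsey's Theorem, and
    \item make the side outside the clique complete or edgeless by Ramsey's Theorem.
\end{enumerate}
Anstee and Lu~\cite{AL} and Hons~\cite{Hons} likewise construct a triangular configuration before they invoke a Ramsey-type theorem.

\paragraph{Arbitrary witnesses.}
Our proof has no counterpart of stage~ii), and one colouring does the work of the other three.
The vertices that distinguish non-twins are chosen arbitrarily, so no induction, extremal choice, or counting is needed to find the obstruction.
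In exchange, we use Ramsey's Theorem for quadruples instead of pairs.

Two ingredients are borrowed.
Keeping two candidates for each vertex of the clique, and deciding between them only at the end, is an idea of Anstee and Lu~\cite{AL} that also underlies the \emph{switch matrices} of Hons~\cite{Hons}.
Fixing witnesses first and then passing to a sequence that is homogeneous with respect to them is the method of Ehrenfeucht and Mostowski~\cite{EM}.
Pouzet and his coauthors have used arguments of this kind to find unavoidable relational structures, see for instance~\cite{OP}.
Our contribution is to show that this method yields Theorem~\ref{thm:main} in one step.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, $N[v]$ is the closed neighbourhood of a vertex~$v$, and $[t]\coloneqq\{1,\dots,t\}$.
We set $e(u,v)\coloneqq 1$ if $uv$ is an edge and $e(u,v)\coloneqq 0$ otherwise, in particular if~$u=v$.

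\paragraph{Twins and graph parameters.}
Two vertices $u,v$ are \emph{(true) twins} if $N[u]=N[v]$.
The classes of this equivalence relation are the \emph{twin classes}.

\begin{observation}\label{obs:twins}
Two vertices are twins if and only if they lie in the same maximal cliques.
Every maximal clique and every closed neighbourhood is a union of twin classes.
\end{observation}

\begin{proof}
A maximal clique contains~$v$ exactly if it is a subset of~$N[v]$, and $N[v]$ is the union of the maximal cliques containing~$v$.
\end{proof}

Identifying two twins amounts to deleting one of them.
As closed neighbourhoods are unions of twin classes, this does not change which of the remaining vertices are twins.
So repeated identification turns~$G$ into the subgraph~$\widetilde{G}$ induced by one vertex from each twin class.

The parameters in Theorem~\ref{thm:main} are the following.
\begin{itemize}
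    \item $\cideg(G)$ is the largest number of maximal cliques with a common vertex.
    \item $\cid(G)$ is the largest number of parts into which a maximal clique falls when its vertices are grouped by the set of maximal cliques containing them.
    By Observation~\ref{obs:twins}, this is the largest size of a clique in which no two vertices are twins in~$G$.
    \item $\cdeg(G)$ is the largest number of other maximal cliques that one maximal clique meets.
    \item $\aloc(G)$ is the largest size of an independent set within a closed neighbourhood.
    \item $\tloc(G)$ is the least~$k$ such that every closed neighbourhood is covered by at most~$k$ cliques.
\end{itemize}

\paragraph{The obstructions.}
Let $X=\{x_1,\dots,x_t\}$ be a clique and let $Y=\{y_1,\dots,y_t\}$ be disjoint from~$X$.
The edges between~$X$ and~$Y$ form a \emph{matching}, an \emph{anti-matching}, or a \emph{half-graph} if $x_iy_j$ is an edge exactly when $i=j$, $i\neq j$, or $i\leq j$, respectively.
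If $Y$ is independent, the resulting graphs are the \emph{split} matching, anti-matching, and half-graph $\Ms_t,\As_t,\Hs_t$.
If $Y$ is a clique, they are the \emph{clique} matching, anti-matching, and half-graph $\Mc_t,\Ac_t,\Hc_t$.
Writing $\Star_t$ for the star with $t$ leaves, we put
\[
    \mathfrak{A}_t\coloneqq\{\Ms_t,\As_t,\Hs_t,\Mc_t,\Ac_t,\Hc_t\}
    \qquad\text{and}\qquad
    \mathfrak{B}_t\coloneqq\{\Star_t,\Ms_t,\Mc_t,\Ac_t,\Hc_t\}.
\]
A graph is \emph{$\mathfrak{F}$-free} if none of its induced subgraphs is isomorphic to a member of~$\mathfrak{F}$.
In each of our seven sequences of graphs, every term is an induced subgraph of the next.
Hence~(6) says that, for some~$t$, all graphs in~$\mathcal{G}$ are $\mathfrak{B}_t$-free.

\begin{observation}\label{obs:obstructions}
Let $G$ be a graph and let $t$ be a positive integer.
\begin{enumerate}[label=(\alph*)]
    \item If $\cid(G)<t$, then $G$ is $\mathfrak{A}_t$-free.
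    \item If $G$ is $\mathfrak{B}_t$-free, then $G$ is $\mathfrak{A}_{t+1}$-free.
\end{enumerate}
\end{observation}

\begin{proof}
In each member of~$\mathfrak{A}_t$, the vertices of the clique~$X$ have pairwise different neighbourhoods in~$Y$, which gives~(a).
For~(b), only $\As_{t+1}$ and $\Hs_{t+1}$ need attention, and in both of them $x_1,y_2,\dots,y_{t+1}$ induce~$\Star_t$.
\end{proof}

\section{Finding the forbidden induced subgraphs}\label{sec:forbidden}

We use Ramsey's Theorem in its usual finite form.

\begin{theorem}[Ramsey 1930~\cite{Ramsey}]\label{thm:ramsey}
For all positive integers $k,c,n$ there is an integer $R(k,c,n)$ such that, whenever the $k$-element subsets of a set of size at least $R(k,c,n)$ are coloured with $c$ colours, some $n$-element subset has all its $k$-element subsets of one colour.
\end{theorem}

Let $r(t)\coloneqq R(4,16,2t+2)$.

\begin{lemma}\label{lem:key}
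Let $t$ be a positive integer and let $Z$ be a set of at least $r(t)$ vertices of a graph~$G$, no two of which are twins.
Then $Z$ contains an independent set of size~$2t$, or $G$ contains a member of~$\mathfrak{A}_t$ as an induced subgraph.
\end{lemma}

\begin{proof}
Order $Z$ linearly.
For all $a<b$ in~$Z$, choose any vertex $w_{ab}$ that lies in exactly one of $N[a]$ and~$N[b]$.
Give each quadruple $a<b<c<d$ in~$Z$ the colour
\[
    \bigl(\,e(b,c),\ e(b,w_{cd}),\ e(w_{ab},c),\ e(w_{ab},w_{cd})\,\bigr)\in\{0,1\}^4 .
\]
By Theorem~\ref{thm:ramsey}, there are $z_0<z_1<\dots<z_{2t+1}$ in~$Z$ all of whose quadruples have the same colour $(h,p,q,s)$.
Any two vertices of $K\coloneqq\{z_1,\dots,z_{2t}\}$ are the middle of a quadruple with ends $z_0$ and~$z_{2t+1}$.
If $h=0$, then $K$ is therefore independent and we are done.
Otherwise $K$ is a clique.

For $i\in[t]$, let $P_i\coloneqq\{z_{2i-1},z_{2i}\}$ and let $y_i$ be the witness chosen for this pair.
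Both vertices of~$P_i$ have all of~$K$ in their closed neighbourhood, so $y_i\notin K$.
Hence we can write $P_i=\{x_i,x_i'\}$ such that $y_i$ is adjacent to~$x_i$ but not to~$x_i'$.
For $i<j$, consider the quadruples $\{z_0,z\}\cup P_j$ with $z\in P_i$, the quadruples $P_i\cup\{z,z_{2t+1}\}$ with $z\in P_j$, and the quadruple $P_i\cup P_j$.
They show, in this order, that
\begin{equation}\label{eq:pattern}
    e(x_i,y_j)=e(x_i',y_j)=p,\qquad
    e(y_i,x_j)=e(y_i,x_j')=q,\qquad
    e(y_i,y_j)=s. \tag{$\ast$}
\end{equation}

The vertices $y_1,\dots,y_t$ are distinct, since $y_i$ distinguishes $x_j$ from~$x_j'$ only for $j=i$.
By~\eqref{eq:pattern}, they form a clique or an independent set, and they are joined
\begin{itemize}
    \item to $x_1,\dots,x_t$ by a matching if $p=q=0$,
    \item to $x_1',\dots,x_t'$ by an anti-matching if $p=q=1$, and
    \item to $x_1,\dots,x_t$ by a half-graph if $p\neq q$, where we reverse the indices if $q=1$.
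\end{itemize}
All $x_i$ and $x_i'$ lie in the clique~$K$ and no $y_i$ does, so in each case we have found an induced member of~$\mathfrak{A}_t$.
\end{proof}

Taking $Z$ to be a clique and recalling Observation~\ref{obs:obstructions}(a), we recover \cite[Theorem~7.5]{GHW}.

\begin{corollary}
Every graph~$G$ with $\cid(G)<t$ is $\mathfrak{A}_t$-free, and every $\mathfrak{A}_t$-free graph~$G$ satisfies $\cid(G)<r(t)$. \qed
\end{corollary}

\section{The characterisation of clique-sparse graph classes}\label{sec:cycle}

It remains to arrange the six conditions in a cycle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be any graph in~$\mathcal{G}$.

\smallskip\noindent
(1)$\Rightarrow$(4)$\Rightarrow$(3).
The maximal cliques containing a vertex~$v$ cover~$N[v]$, and a clique contains at most one vertex of an independent set.
Hence $\aloc(G)\leq\tloc(G)\leq\cideg(G)$.

\smallskip\noindent
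(3)$\Rightarrow$(6).
If $\aloc(G)<t$ and $\cid(G)<t$, then $G$ has no induced~$\Star_t$ and is $\mathfrak{A}_t$-free by Observation~\ref{obs:obstructions}(a).
So $G$ is $\mathfrak{B}_t$-free.

\smallskip\noindent
(6)$\Rightarrow$(2).
Let $G$ be $\mathfrak{B}_t$-free, and hence $\mathfrak{A}_{t+1}$-free by Observation~\ref{obs:obstructions}(b).
The set~$Z$ of neighbours of a vertex in~$\widetilde{G}$ contains no two twins of~$G$ and, as $\Star_t$ is excluded, no independent set of size~$t$.
Lemma~\ref{lem:key} gives $|Z|<r(t+1)$.

\smallskip\noindent
(2)$\Rightarrow$(5).
Let $\Delta(\widetilde{G})\leq d$.
A maximal clique containing~$v$ consists of the twin class of~$v$ and some of the at most~$d$ other twin classes in~$N[v]$.
Thus each maximal clique consists of at most $d+1$ twin classes, and each twin class meets at most $2^d$ maximal cliques.
So $\cdeg(G)\leq(d+1)2^d$.

\smallskip\noindent
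(5)$\Rightarrow$(1).
Let $\cdeg(G)\leq c$ and let $K$ be a maximal clique.
The maximal cliques containing a given vertex of~$K$ are $K$ itself and some of the at most~$c$ others that meet~$K$.
So $\cideg(G)\leq c+1$ and $\cid(G)\leq 2^c$.
\end{proof}

\section{The growth of the degree bound}\label{sec:bound}

The proof of Theorem~\ref{thm:main} is complete, and we turn to a quantitative question.
Let $D(t)$ be the largest value of $\Delta(\widetilde{G})$ over all $\mathfrak{B}_t$-free graphs~$G$.
To improve on $D(t)<r(t+1)$, we take the witnesses from a minimal distinguishing set.
This device goes back to Bondy~\cite{Bondy}, and its use here is close to the argument of Anstee and Lu~\cite{AL}.

We need three classical estimates, the first two from the recursion of Erd\H{o}s and Szekeres~\cite{ES} and the third due to Erd\H{o}s~\cite{Erdos}.
\begin{enumerate}[label=(R\arabic*)]
    \item One may take $R(2,8,n)=8^{8n}$.
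    \item A graph with no clique of size~$m$ and no independent set of size~$t$ has fewer than $\binom{m+t-2}{t-1}\leq m^{t}$ vertices.
    \item For $k\geq3$, some graph on $\lfloor 2^{k/2}\rfloor$ vertices has no clique and no independent set of size~$k$.
\end{enumerate}

\begin{theorem}\label{thm:bound}
We have $D(t)=2^{2^{\Theta(t)}}$.
\end{theorem}

\begin{proof}
For the upper bound, let $G$ be $\mathfrak{B}_t$-free, let $\rho\coloneqq 8^{8(t+1)}$, and let $K$ be a clique of~$\widetilde{G}$.
Choose an inclusion-minimal set $W\subseteq V(G)$ for which the sets $N[x]\cap W$ with $x\in K$ are pairwise different.
Then $|K|\leq 2^{|W|}$.
By minimality, for each $y\in W$ there are $x_y,x_y'\in K$ whose closed neighbourhoods agree on $W\setminus\{y\}$ and satisfy $y\in N[x_y]\setminus N[x_y']$.
In particular, $W$ is disjoint from~$K$.

Order~$W$ and give each pair $y<z$ the colour $(e(x_y,z),e(y,x_z),e(y,z))$.
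A monochromatic set of size $t+1$, together with its vertices $x_y$ and~$x_y'$, would satisfy~\eqref{eq:pattern}.
The last paragraph of the proof of Lemma~\ref{lem:key} would then yield an induced member of~$\mathfrak{A}_{t+1}$, where the vertices selected from~$K$ are distinct because their neighbourhoods are.
This contradicts Observation~\ref{obs:obstructions}(b).
So $|W|<\rho$ by~(R1), and $|K|<2^{\rho}$.
Applying~(R2) to a neighbourhood in~$\widetilde{G}$ gives $D(t)\leq 2^{\rho t}$.

For the lower bound, let $k\coloneqq\lfloor t/2\rfloor\geq3$ and let $H$ be a graph on $n\coloneqq\lfloor 2^{k/2}\rfloor$ vertices as in~(R3).
Obtain~$G$ from~$H$ by adding a clique $C=\{v_S\mid S\subseteq V(H)\}$, where the neighbourhood of~$v_S$ in~$H$ is~$S$.
No two vertices of~$C$ are twins, so $\Delta(\widetilde{G})\geq 2^n-1$.

Suppose that some $F\in\mathfrak{B}_t$ is an induced subgraph of~$G$.
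Every clique of~$F$ misses at least $t-1$ vertices of~$F$.
This is clear for the star, and the other four graphs have $t-1$ disjoint non-edges, namely $x_iy_i$ in the anti-matching and $x_{i+1}y_i$ otherwise, for $i\in[t-1]$.
So at least $t-1$ vertices of~$F$ lie in~$H$.
As $V(F)$ is the union of two sets that are each a clique or independent, $H$ has a clique or an independent set of size $\lceil(t-1)/2\rceil=k$, a contradiction.
Hence $G$ is $\mathfrak{B}_t$-free and $D(t)\geq 2^n-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
R.~P. Anstee and L.~Lu.
Unavoidable multicoloured families of configurations.
arXiv:1409.4123, 2014.

\bibitem{BB}
J.~Balogh and B.~Bollob\'as.
Unavoidable traces of set systems.
\emph{Combinatorica}, 25:633--643, 2005.

\bibitem{Bondy}
J.~A. Bondy.
Induced subsets.
\emph{J. Combin. Theory Ser. B}, 12:201--202, 1972.

\bibitem{DOOV}
G.~Ding, B.~Oporowski, J.~Oxley, and D.~Vertigan.
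Unavoidable minors of large 3-connected binary matroids.
\emph{J. Combin. Theory Ser. B}, 66:334--360, 1996.

\bibitem{EM}
A.~Ehrenfeucht and A.~Mostowski.
Models of axiomatic theories admitting automorphisms.
\emph{Fund. Math.}, 43:50--68, 1956.

\bibitem{Erdos}
P.~Erd\H{o}s.
Some remarks on the theory of graphs.
\emph{Bull. Amer. Math. Soc.}, 53:292--294, 1947.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{GHW}
J.~P. Gollin, M.~Hatzel, and S.~Wiederrecht.
On graphs with a simple structure of maximal cliques.
arXiv:2504.16863, 2025.

\bibitem{GMRT}
S.~Gravier, F.~Maffray, J.~Renault, and N.~Trotignon.
Ramsey-type results on singletons, co-singletons and monotone sequences in large collections of sets.
\emph{European J. Combin.}, 25:719--734, 2004. arXiv:1308.5849.

\bibitem{Hons}
T.~Hons.
A polynomial Ramsey statement for bounded VC-dimension.
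arXiv:2502.20461, 2025.

\bibitem{Lozin}
V.~Lozin.
Graph parameters, Ramsey theory and the speed of hereditary properties.
arXiv:1608.07727, 2016.

\bibitem{OP}
D.~Oudrar and M.~Pouzet.
Ordered structures with no finite monomorphic decomposition. Application to the profile of hereditary classes.
Preprint, 2023.

\bibitem{Ramsey}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proc. London Math. Soc. (2)}, 30:264--286, 1930.

\end{thebibliography}

\end{document}
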